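\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{dfs}[prop]{Definitions}
\newtheorem{notations}[prop]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tom}{\tilde\omega}

\keywords{De Rham theory, definable sets, stratified forms, H\"older estimates}
\subjclass{14P10, 32B20, 58A12}

\begin{document}
\title{De Rham theorem with H\"older estimates on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\R^n$ be a compact semialgebraic set or, more generally, a compact set definable in a polynomially bounded o-minimal structure. We show that the De Rham theorem for $L^\infty$ stratified forms holds on each fixed stratification of $X$, with no regularity condition on the stratification. Moreover, primitives gain regularity. For some $\alpha>0$, exact $L^\infty$ forms have primitives which are restrictions of $C^\alpha$ forms on $\R^n$, and exact restrictions of $C^r$ forms, $0\le r\le1$, have $C^{r+\alpha}$ primitives. These primitives are given by bounded linear operators.

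Consequently, restrictions of $C^r$ forms compute the singular cohomology of $X$ for $0\le r\le 1+\alpha$. They do so for all compact semialgebraic sets if and only if $r\le1$. The gain of regularity fails in every o-minimal structure which is not polynomially bounded.
\end{abstract}
\maketitle

\section{Introduction}

J.-P. Brasselet and M. Pflaum \cite{BPf} computed the singular cohomology of a subanalytic set $X$ by means of Whitney forms, which retain the whole infinite jet of an ambient form along $X$. If one retains only the tangential restriction of a smooth form, the Poincar\'e lemma may fail and singular cohomology is merely a direct summand of the resulting cohomology (see \cite{BH}).

L. Shartser and G. Valette \cite{SV} obtained a De Rham theorem for tangential forms on compact semialgebraic sets by enlarging the complex. Their $L^\infty$ forms are bounded, smooth on the strata of some stratification, and have matching tangential components. The primitive they construct lives on a finer stratification than the given form, and need not extend continuously to $\R^n$.

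Valette then identified the $L^\infty$ cohomology of the regular part of a subanalytic pseudomanifold with intersection cohomology and showed that subanalytic germs are Lipschitz contractible \cite{V2,V3}. From this T. De Pauw and R. Hardt \cite{DH} derived a linear isoperimetric inequality, the dual form of a sup norm bound for primitives. They applied it to the cohomology of charges \cite{DHP}, which is the nearest predecessor of our result for continuous forms. De Rham theorems for other classes of forms are proved in \cite{HLTV,HM,HKO}. To our knowledge, the literature contains neither a H\"older estimate for primitives on general semialgebraic sets, nor the theorem of \cite{SV} for a prescribed stratification.

We prove both (Theorems \ref{derham} and \ref{holder}), and thereby find the exact degree of differentiability at which the De Rham theorem for restricted forms breaks down. Namely, the map
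$$\psi:\ \omega\longmapsto\Big(c\mapsto\int_c\omega\Big)$$
induces an isomorphism on cohomology for restrictions of $C^r$ forms whenever $r\le1$, and even for $r\le1+\alpha$ with $\alpha>0$ depending on $X$. For each $r>1$ it fails to do so on some plane curve (Theorem \ref{sharp}).

The geometric ingredient is a new retraction theorem. A singular set is usually not a Lipschitz retract of a neighborhood. We show that it is nevertheless a Lipschitz retract of the horn
$$\{(x,t)\in\R^n\times[0,1]:\ d(x,X)\le ct^N\},$$
where $X$ is identified with $X\times\{0\}$. The pull back of a form to this horn can be mollified at scale $t^N$ at time $t$. Integration in $t$ then produces a primitive which is H\"older with exponent $1/N$.

Section \ref{sec_main} contains the definitions and statements, and Section \ref{sec_stokes} the version of Stokes' formula that we need. In Section \ref{sec_derham} we deduce the main results from a Poincar\'e lemma with estimates and give the examples. The retraction is built in Section \ref{sec_retract}, and the Poincar\'e lemma is proved in Section \ref{sec_poincare}.

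\section{The Main Results}\label{sec_main}

We fix a polynomially bounded o-minimal structure on the real field, for instance the semialgebraic or the globally subanalytic sets. The word \emph{definable} refers to this structure. Cell decompositions, triangulations, $C^2$ Whitney stratifications and the {\L}ojasiewicz inequality are used freely; see \cite{DM}.

\begin{notations}
We put $\pa S:=\overline S\setminus S$ and $d(x,\emptyset):=+\infty$. For nonnegative functions, $f\lesssim g$ means $f\le Cg$ with $C$ constant, and $f\sim g$ means $f\lesssim g\lesssim f$. For real $r\ge0$, $\|\cdot\|_r$ is the usual $C^r$ norm on $\R^n$, a H\"older norm if $r$ is not an integer. A $C^r$ form on $\R^n$ is understood to have finite norm, and a Lipschitz form to be bounded. Exterior derivatives are taken in the sense of distributions.
\end{notations}

\begin{dfs}
A {\bf stratification} of a definable set $X\subset\R^n$ is a finite partition $\Sigma$ of $X$ into definable $C^2$ submanifolds such that $X\cap\pa S$ is a union of strata for every $S\in\Sigma$. It is {\bf smooth} if the strata are $C^\infty$. No Whitney condition is imposed.

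A {\bf stratified $k$-form} is a family $\omega=(\omega_S)_{S\in\Sigma}$ of $k$-forms on the strata such that $(x,\xi)\mapsto\omega_S(x;\xi)$ is continuous on
$$\bigcup_{S\in\Sigma}\wedge^kTS\subset\R^n\times\wedge^k\R^n .$$
Continuity at the zero section forces $\omega$ to be bounded on compact subsets of $X$. For compact $X$ these are thus the bounded stratified forms of \cite{SV}, and we set $\|\omega\|:=\max_S\sup_S|\omega_S|$. A continuous form $\tom$ on $\R^n$ has a tangential restriction $\tom|_X$, which is a stratified form.

Let $W^\bullet(X,\Sigma)$ be the complex of stratified forms $\omega$ such that $d\omega:=(d\omega_S)_{S\in\Sigma}$ is a stratified form as well. We consider the following subcomplexes.
\begin{itemize}
\item If $\Sigma$ is smooth, $\Omega^\bullet(X,\Sigma)$ consists of the forms which are $C^\infty$ on every stratum.
\item $\C^r(X)$ consists of the forms $\omega$ such that $\omega$ and $d\omega$ are restrictions of $C^r$ forms on $\R^n$. The complex $\C^{\rm Lip}(X)$ is defined in the same way with Lipschitz forms. These do not depend on $\Sigma$ (Remark \ref{indep}).
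\end{itemize}

{\bf Chains} are real linear combinations of definable Lipschitz singular simplices. They compute singular homology (Lemma \ref{chains}), and integration over them defines a chain map $\psi$ from $W^\bullet(X,\Sigma)$ to cochains (Corollary \ref{pullback}).
\end{dfs}

\begin{thm}[De Rham]\label{derham}
Let $X\subset\R^n$ be compact and definable. There is $\alpha\in(0,1)$ such that, for every stratification $\Sigma$ of $X$, the map $\psi$ induces an isomorphism onto $H^\bullet(X;\R)$ from the cohomology of each of the complexes
$$W^\bullet(X,\Sigma),\qquad \C^{\rm Lip}(X),\qquad \C^r(X)\quad(0\le r\le1+\alpha).$$
If $\Sigma$ is smooth, the same holds for $\Omega^\bullet(X,\Sigma)$ and for its intersection with any of these complexes.
\end{thm}

The complex of \cite{SV} is the direct limit of the complexes $\Omega^\bullet(X,\Sigma)$ over all smooth semialgebraic stratifications. Their theorem is recovered by passing to this limit and restricting cochains to Lipschitz simplices.

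Injectivity holds in the following quantitative form.

\begin{thm}[H\"older primitives]\label{holder}
Let $X$, $\alpha$ and $\Sigma$ be as above. Let $\omega\in W^k(X,\Sigma)$, $k\ge1$, be closed, with zero integral over every cycle.
\begin{enumerate}
\item There is a form $\gamma$ on $\R^n$, depending linearly on $\omega$, such that
$$d(\gamma|_X)=\omega,\qquad \|\gamma\|_\alpha\le C\|\omega\|.$$
\item If $\omega=\tom|_X$ with $\tom$ of class $C^r$, $0\le r\le1$, there is a form $\gamma$ on $\R^n$, depending linearly on $\tom$, such that
$$d(\gamma|_X)=\omega,\qquad \|\gamma\|_{r+\alpha}\le C\|\tom\|_r.$$
For $r=1$ it suffices that $\tom$ be Lipschitz, with the Lipschitz norm on the right.
\end{enumerate}
The constant $C$ depends only on $X$, $\Sigma$ and $r$. In both cases, if $\Sigma$ is smooth and $\omega\in\Omega^k(X,\Sigma)$, then $\gamma|_X\in\Omega^{k-1}(X,\Sigma)$.
\end{thm}

The exponent $\alpha$ cannot be chosen independently of $X$, and polynomial boundedness is necessary for its existence.

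\begin{thm}\label{sharp}
For every $\alpha>0$ there is a compact contractible semialgebraic curve in $\R^2$ on which $y\,dx$ has no $C^{1+\alpha}$ primitive, and on which some closed smooth stratified $1$-form has no $C^\alpha$ primitive. In every o-minimal structure on the real field which is not polynomially bounded, a single compact contractible definable curve has these properties for all $\alpha>0$.
\end{thm}

Noncompact sets are treated in Corollary \ref{noncompact}. We do not determine the best exponent $\alpha$ for a given $X$, nor whether the case $r\le1$ of Theorem \ref{derham} holds without polynomial boundedness.

\section{Stokes' Theorem}\label{sec_stokes}

Let $(Y,\Sigma)$ be a stratified definable set and $\omega\in W^k(Y,\Sigma)$. Let $G$ be a definable locally Lipschitz map from a definable $C^2$ manifold to $Y$. Near every point outside a definable set of smaller dimension, $G$ is a $C^2$ map into a single stratum. Hence $G^*\omega$ is defined almost everywhere, and it is locally bounded. The following is a variant of the Stokes formula of \cite{SV}, and the use of the Whitney condition in its proof is taken from there.

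\begin{thm}\label{stokes}
Let $\Delta\subset\R^m$ be a compact convex polytope of dimension $m$ and $G:\Delta\to Y$ a definable Lipschitz map. For every smooth $(m-k-1)$-form $\phi$ on $\R^m$,
$$\int_\Delta G^*d\omega\wedge\phi+(-1)^k\int_\Delta G^*\omega\wedge d\phi=\sum_{\Delta'}\int_{\Delta'}(G|_{\Delta'})^*\omega\wedge\phi ,$$
where $\Delta'$ runs over the oriented facets of $\Delta$.
\end{thm}

\begin{proof}
Take a Whitney (a) stratification of the graph of $G$ compatible with the faces of $\Delta$ and with the preimages of the strata of $Y$. As $G$ is Lipschitz, it projects to a stratification of $\Delta$, and $G$ is $C^2$ on each stratum. Suppose that vectors $v_i$ tangent to one stratum converge, together with their base points, to a vector $v$ tangent to another. Then
\begin{equation}\label{semidiff}
DG(v_i)\to DG(v).
\end{equation}
Indeed, along a subsequence $(v_i,DG(v_i))$ tends to a vector $(v,w)$ in a limit of tangent spaces to the graph. This limit contains $(v,DG(v))$ by condition (a), and contains no nonzero vertical vector since $G$ is Lipschitz. So $w=DG(v)$.

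The union $Z$ of the strata of dimension at most $m-2$ is compact and has zero $(m-1)$-dimensional Hausdorff measure. There are therefore smooth functions $0\le\chi_j\le1$ which vanish near $Z$, tend to $1$ off $Z$, and satisfy $\int|d\chi_j|\to0$. Since all the forms are bounded, it suffices to treat $\chi_j\phi$. By a partition of unity we may then assume that $\phi$ is supported near a point of a stratum of dimension $m$ or $m-1$.

By mollification, a continuous form with continuous derivative is locally a uniform limit of smooth forms whose derivatives converge uniformly. Such forms thus obey the classical Stokes formula, and $d$ commutes with their pull back by $C^2$ maps. This settles the case of an open stratum. In the other case, choose $C^2$ coordinates in which the stratum is $\{x_m=0\}$, and apply Stokes' formula on those of the sets $\{\pm x_m\ge\eps\}$ which locally lie in $\Delta$. By (\ref{semidiff}), continuity of $\omega$ and dominated convergence, each boundary term tends, up to orientation, to the corresponding integral over the stratum. For an interior stratum the two limits cancel. For a stratum in a facet, the only limit is the right-hand side of the formula.
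\end{proof}

Taking for $\Delta$ a simplex, or a cube in a definable chart, we get:

\begin{cor}\label{pullback}
The map $\psi$ is a chain map. If $G$ is a definable locally Lipschitz map from a definable $C^2$ manifold to $Y$, then $dG^*\omega=G^*d\omega$.
\end{cor}

\begin{rk}\label{indep}
Apply this to the inclusions of the strata of a second stratification. It follows that, for continuous forms $\tom,\tilde\eta$ on $\R^n$, the relations $\tom|_X=0$ and $d(\tom|_X)=\tilde\eta|_X$ do not depend on the stratification.
\end{rk}

\section{De Rham Theorem}\label{sec_derham}

\subsection{Proof of the De Rham Theorem}
Let $X\subset\R^n$ be compact and definable. We rely on the next two theorems, which are proved in Sections \ref{sec_retract} and \ref{sec_poincare}.

\begin{thm}[Retraction Theorem]\label{retraction}
There are $c>0$, an integer $N\ge2$ and a definable Lipschitz map $F:\R^n\times[0,1]\to\R^n$, $(x,t)\mapsto F_t(x)$, such that $F_0$ is the identity and
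$$F_t(x)\in X\quad\text{whenever}\quad d(x,X)\le ct^N .$$
\end{thm}

\begin{thm}[Poincar\'e Lemma]\label{poincare}
Let $0<\alpha<1/N$. There is an open neighborhood $U$ of $X$ such that, for any stratification $\Sigma$, every closed $\omega\in W^k(X,\Sigma)$ can be written
$$\omega=(P\omega)|_X+d(\gamma|_X).$$
Here $P\omega$ is a smooth form on $\R^n$ which is closed on $U$, depends linearly on $\omega$, and satisfies $\|P\omega\|_m\le C_m\|\omega\|$ for all $m$. If $k=0$, then $\gamma=0$. If $k\ge1$, then $\gamma$ can be chosen with the linearity, the estimate and the smoothness on strata stated in either case of Theorem \ref{holder}.
\end{thm}

\begin{lem}\label{chains}
Definable Lipschitz chains compute the singular homology of $X$, and of every open subset of $\R^n$.
\end{lem}

\begin{proof}
These chains are stable under barycentric subdivision and under the prism operators of definable Lipschitz homotopies. For open sets the assertion thus follows from the convex case by the usual Mayer--Vietoris argument. Let $U_0:=\{d(x,X)<c\}$. The inclusion $X\to U_0$ followed by $F_1:U_0\to X$ is homotopic to the identity through $F$. So the comparison map between the two homologies of $X$ is a retract of the one for $U_0$, and a retract of an isomorphism is an isomorphism.
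\end{proof}

\begin{proof}[Proof of Theorems \ref{derham} and \ref{holder}]
Fix $\alpha\in(0,1/N)$. By triangulation, there is an open set $V$ with $X\subset V\subset U$ such that $X\to V$ is a homotopy equivalence. By the classical De Rham theorem every class in $H^k(X;\R)$ is represented by a closed smooth form on $V$. Its restriction to $X$ lies in all our complexes, which proves surjectivity.

Let now $\omega$ be closed with zero periods, and write it as in Theorem \ref{poincare}. By Corollary \ref{pullback}, $P\omega$ has zero periods on $X$, hence on $V$. If $k=0$ this gives $\omega=0$. If $k\ge1$, then $P\omega$ is exact on $V$. Fix a compact smooth domain in $V$ containing $X$ in its interior, and let $\eta$ be the primitive of $P\omega$ of least $L^2$ norm on it. By Hodge theory \cite{Sch}, $\eta$ is smooth, depends linearly on $P\omega$, and has $C^2$ norm at most $C\|P\omega\|_m$ for some $m$. Let $\chi$ be a smooth function supported in the interior of the domain and equal to $1$ near $X$. Then $\gamma+\chi\eta$ satisfies Theorem \ref{holder}.

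Finally, if $\omega$ belongs to one of the complexes of Theorem \ref{derham}, Theorem \ref{holder} provides a primitive in the same complex. (For $1<r\le1+\alpha$, use its case $r=1$.) This proves injectivity.
\end{proof}

\begin{cor}\label{noncompact}
Let $(X,\Sigma)$ be a locally closed stratified definable set. Then $W^\bullet(X,\Sigma)$, and $\Omega^\bullet(X,\Sigma)$ if $\Sigma$ is smooth, have cohomology $H^\bullet(X;\R)$. So does, for $0\le r\le1$, the complex of forms $\omega$ such that $\omega$ and $d\omega$ are locally restrictions of $C^r$ forms.
\end{cor}

\begin{proof}
These are the global sections of complexes of fine sheaves on a locally contractible space, so it is enough to see that they resolve the constant sheaf. Closed $0$-forms are locally constant. Let $\omega$ be closed of positive degree near $p$. Intersect $X$ with a small closed ball around $p$, and stratify this compact set compatibly with $\Sigma$. Theorem \ref{poincare} and the classical Poincar\'e lemma for $P\omega$ give a primitive near $p$ of class $C^\alpha$, respectively $C^{r+\alpha}$. By Corollary \ref{pullback} it is a primitive on the strata of $\Sigma$ as well. In the smooth case, apply Proposition \ref{regul} below.
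\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $\alpha<1$. Let $f(x)=x^q$ with $q>1/\alpha$ an integer, or $f(x)=e^{-1/x}$. By Miller's theorem \cite{M}, the second function is definable in every o-minimal structure on the real field which is not polynomially bounded. Let $X$ be the union of the graphs of $0$, $f$ and $f^2$ over $[0,1/2]$, stratified by three open arcs and four points. It is contractible, and all stratified $1$-forms on it are closed.

The form equal to $dx$ on the graph of $f$ and to $0$ on the other arcs is stratified. Any primitive satisfies $\gamma(x,f(x))-\gamma(x,0)=x$. If $\gamma$ were $C^\alpha$ we would have $x\lesssim f(x)^\alpha$, which is false.

A primitive of $y\,dx$ vanishing at the origin satisfies $\gamma(x,g(x))=\int_0^xg$ for $g=0,f,f^2$. If it were $C^{1+\alpha}$, the mean value theorem on the vertical segments from $(x,0)$ to $(x,f(x))$ and to $(x,f(x)^2)$ would give
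$$\Big|\frac1{f(x)}\int_0^xf-\frac1{f(x)^2}\int_0^xf^2\Big|\lesssim f(x)^\alpha .$$
The left-hand side equals $\frac x{q+1}-\frac x{2q+1}$ in the first case and is asymptotic to $x^2/2$ in the second. Both are impossible as $x\to0$.
\end{proof}

\section{Lipschitz Retractions}\label{sec_retract}

In this section we prove Theorem \ref{retraction}. As in \cite{SV}, we lift maps from $\R^{n-1}$ to $\R^n$ by affine interpolation between Lipschitz graphs, while keeping finitely many functions under control. What is new is that our maps collapse whole neighborhoods of polynomial width into $X$, with a Lipschitz constant independent of the width. Points of $\R^n$ are written $q=(x,y)\in\R^{n-1}\times\R$, and $\pi(q):=x$.

\subsection{Preparation}
By a {\bf Lipschitz graph} for a direction $\lambda$ we mean the graph of a definable Lipschitz function on the hyperplane $\lambda^\perp$. Partitions are finite and definable. We use three known facts. The first two are due to Valette \cite{V1,V4}, and the third is the preparation theorem of \cite{DS}.

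\begin{thm}\label{known}\
\begin{enumerate}
\item If $A\subset\R^n$ is definable with empty interior, some definable bi-Lipschitz homeomorphism of $\R^n$ maps $A$ into finitely many Lipschitz graphs for $e_n$.
\item There is a finite set of directions in $\R^n$ such that every partition of $\R^n$ has a refinement in which each piece either has empty interior, or is open with boundary contained in finitely many Lipschitz graphs for one of these directions.
\item If $\xi:\R^n\to(0,\infty)$ is definable, there is a partition on each piece of which $\xi\sim a(x)|y-\theta(x)|^w$. Here $a$, $\theta$ and the power function $u\mapsto u^w$ are definable, and the graph of $\theta$ misses the piece.
\end{enumerate}
\end{thm}

All the powers occurring below are definable. The next two lemmas are essentially in \cite{V1,SV}. We include the short proofs in order to have them in the form we need.

\begin{lem}\label{distances}
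A positive definable function $\xi$ on a subset of $\R^n$ is, on each piece of a suitable partition, equivalent to a product of powers of distances to definable sets, these distances being positive on the piece.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Since $d(x,Z)=d(q,Z\times\R)$, the lemma holds for functions of $n-1$ of the variables. Extend $\xi$ by $1$, apply Theorem \ref{known}(3) for each of the directions in (2), and apply (2) to a common refinement. A piece with empty interior splits into sets on which $\xi$ is a function of $n-1$ coordinates.

On an open piece we have, after a rotation, $\xi\sim a(x)|y-\theta(x)|^w$, and the boundary lies in the graphs of Lipschitz functions $\eta_j$. Since $(x,\theta(x))$ is outside the piece, some $\eta_j(x)$ lies between $y$ and $\theta(x)$. After a further partition, $|y-\theta(x)|$ is therefore equivalent either to $|\eta_j(x)-\theta(x)|$, a function of $x$, or to $|y-\eta_j(x)|$, which is equivalent to the distance to the graph of $\eta_j$.
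\end{proof}

\begin{lem}\label{prep}
Let $X\subset D\subset\R^n$ be compact definable sets and $\Xi$ a finite family of definable functions $D\to[0,\infty)$. After a definable bi-Lipschitz homeomorphism of $\R^n$, there are definable Lipschitz functions $\theta_1\le\dots\le\theta_l$ on $\R^{n-1}$, $l\ge2$, and a stratification $\mathcal S$ of $D':=\pi(D)$ with the following properties.
\begin{enumerate}
\item Each $\theta_j-\theta_i$ has constant sign on each $S\in\mathcal S$.
\item $X$ and $D$ are unions of {\bf cells}, that is, of graphs of functions $\theta_i|_S$ and of bands $\{x\in S,\ \theta_i(x)<y<\theta_{i+1}(x)\}$, with $S\in\mathcal S$.
\item Each $\xi\in\Xi$ is continuous on each graph in $D$. On each band in $D$, either $\xi=0$ or
\begin{equation}\label{prepared}
\xi(x,y)\sim a(x)|y-\theta_j(x)|^w
\end{equation}
for some $j$, some $w$ and some positive continuous definable function $a$ on $S$.
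\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{distances} to each $\xi$ on $\{\xi>0\}$. Replacing each set $Z$ which occurs by the boundary of its closure, we may assume that it has empty interior. Apply Theorem \ref{known}(1) to the union of these sets and of the topological boundaries of $X$, $D$ and the pieces. This changes distances by bounded factors only. The union now lies in the graphs of finitely many Lipschitz functions $\eta_i$.

Put $g_{i,Z}(x):=d((x,\eta_i(x)),Z)$. If $i$ minimizes $|y-\eta_i(x)|$, then $d(q,Z)\gtrsim|y-\eta_i(x)|$, and the triangle inequality gives
$$d(q,Z)\sim\max\big(|y-\eta_i(x)|,\ g_{i,Z}(x)\big).$$
Let $\theta_1\le\dots\le\theta_l$ be the pointwise increasing rearrangement of the Lipschitz functions $\eta_i$, $(\eta_i+\eta_j)/2$ and $\eta_i\pm g_{i,Z}$. Choose $\mathcal S$ with connected strata on which all differences of these functions have constant sign. Choose it also so that each graph is contained in or disjoint from each of $X$ and $D$, and so that each $\xi$ is continuous on the graphs in $D$. A band is connected and misses the boundaries above, so it is contained in or disjoint from $X$, $D$ and each piece. On a band, the minimizing index $i$ and the larger term of each maximum can be taken constant. This gives (\ref{prepared}).
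\end{proof}

\subsection{Proof of the Retraction Theorem}

\begin{dfs}
Let $D\subset\R^n$ be compact and definable. A {\bf weight} on $D$ is a bounded, lower semicontinuous, definable function $D\to[0,\infty)$. Let $\Xi$ be a finite family of weights. A continuous path $\sigma:[0,1]\to D$ is {\bf descending}, with constant $C$, if
$$\xi(\sigma(s'))\le C\,\xi(\sigma(s))\qquad\text{for all } s\le s'\text{ and all }\xi\in\Xi .$$
A {\bf $\Xi$-deformation} is a definable Lipschitz map $F:D\times[0,1]\to D$ such that $F_0$ is the identity and each $q$ can be joined to each $F_t(q)$ by a descending path, with a constant independent of $q$ and $t$. We say that $F$ {\bf absorbs $A$ into $X$} if there are $c>0$ and an integer $N\ge1$ such that $F_t(q)\in X$ whenever $d(q,A)\le ct^N$.
\end{dfs}

If $F$ and $G$ are $\Xi$-deformations and $0<\kappa\le1$, then so is $F_t\circ G_{\kappa t^N}$, by concatenation of paths. If $A\subset D$ is closed and the indicator function of $D\setminus A$ belongs to $\Xi$, then descending paths cannot leave $A$.

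\begin{prop}\label{absorb}
Let $X\subset D\subset\R^n$ be compact definable sets and $\Xi$ a finite family of weights on $D$. Some $\Xi$-deformation absorbs $X$ into itself.
\end{prop}

This implies Theorem \ref{retraction}. Indeed, take for $D$ a closed ball containing the $1$-neighborhood of $X$, assume $c\le1$ and $N\ge2$, and extend $F_t$ to $\R^n$ by $F_t(p(q))+q-p(q)$, where $p$ is the nearest point projection onto $D$.

\begin{proof}
We use induction on $n$ and, for fixed $n$, induction on $\dim X$. The cases $n=0$ and $X=\emptyset$ are trivial. Add the indicator function of $D\setminus X$ to $\Xi$, so that all $\Xi$-deformations preserve $X$. The statement is invariant under definable bi-Lipschitz homeomorphisms, so we may assume the conclusions of Lemma \ref{prep}.

\medskip\noindent{\bf STEP I: Reduction to one cell.}
It suffices to find, for every cell $E\subset X$, a $\Xi$-deformation $G$ and constants $c,N$ such that
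\begin{equation}\label{goal}
G_t(q)\in X\quad\text{whenever}\quad d(q,E)\le ct^N\ \text{ and }\ d(q,\pa E)\ge t .
\end{equation}
Indeed, $\pa E\subset X$ is compact and of dimension smaller than $\dim X$. So some $\Xi$-deformation $H$ absorbs $\pa E$ into itself, say with constants $c_0,N_0$. Put $u:=\kappa t^{N_0}$ and suppose that $d(q,E)\le cu^N$. If $d(q,\pa E)\ge u$, then $G_u(q)\in X$. Otherwise $d(G_u(q),\pa E)\le Cu\le c_0t^{N_0}$, for $\kappa$ small. In both cases $H_t(G_u(q))\in X$, so $E$ is absorbed into $X$.

Next, suppose that $H$ absorbs $A$ into $X$ with exponent $N_0$ and that $G$ absorbs $A'$ into $X$. Then $H_t\circ G_{\kappa t^{N_0}}$ absorbs $A\cup A'$ into $X$ for small $\kappa$, because $H_t$ preserves $X$ and $G_{\kappa t^{N_0}}$ moves points by at most $C\kappa t^{N_0}$. As $X$ is a finite union of cells, the proposition follows from (\ref{goal}).

\medskip\noindent{\bf STEP II: Lifting deformations.}
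We first define a finite family $\Xi'$ of weights on $D'$. For $S\in\mathcal S$ and $\xi\in\Xi$, consider the following functions on $S$:
\begin{itemize}
\item $\xi(x,\theta_i(x))$, for each graph over $S$ contained in $D$;
\item $b_0:=a|\theta_i-\theta_j|^w$ and $b_1:=a|\theta_{i+1}-\theta_j|^w$, for each band $\{\theta_i<y<\theta_{i+1}\}$ over $S$ contained in $D$ on which (\ref{prepared}) holds (if $w=0$, then $b_0=b_1=a$).
\end{itemize}
They are continuous and bounded, since $b_0$ and $b_1$ are limits of the right-hand side of (\ref{prepared}). Extend each of them by $0$ on $\pa S$ and by its supremum on $D'\setminus\overline S$. The extensions are weights. Let $\Xi'$ consist of these, of the functions $\theta_{i+1}-\theta_i$, and of the indicator functions of the sets $D'\setminus\overline S$, $S\in\mathcal S$.

Put $\theta_{i,\tau}:=(1-\tau)\theta_i+\tau\theta_{i+1}$ for $\tau\in[0,1]$. Every point of $D$ has the form $(x,\theta_{i,\tau}(x))$. Given a $\Xi'$-deformation $F'$ of $D'$, define its {\bf lift} by
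$$\hat F_t\big(x,\theta_{i,\tau}(x)\big):=\big(x',\theta_{i,\tau}(x')\big),\qquad x':=F'_t(x).$$
We claim that $\hat F$ is a $\Xi$-deformation.

We have $(\theta_{i+1}-\theta_i)(x')\le C(\theta_{i+1}-\theta_i)(x)$. Hence $L_{x,t}:\theta_{i,\tau}(x)\mapsto\theta_{i,\tau}(x')$ is a well defined $C$-Lipschitz function on $[\theta_1(x),\theta_l(x)]$. Let $y=\theta_{i,\tau}(x)$ and $(z,v)\in D$. Comparison with the point $(z,\theta_{i,\tau}(z))$ gives
\begin{align*}
|L_{x,t}(y)-L_{z,s}(v)|&\le|\theta_{i,\tau}(F'_t(x))-\theta_{i,\tau}(F'_s(z))|+C|\theta_{i,\tau}(z)-v|\\
&\lesssim|x-z|+|t-s|+|y-v|.
\end{align*}
Thus $\hat F$ is Lipschitz.

Let $\sigma$ be a descending path from $x$ to $x'$, and put $\hat\sigma:=(\sigma,\theta_{i,\tau}\circ\sigma)$. We show that $\hat\sigma$ stays in $D$ and is descending. Since $\sigma$ cannot leave the closure of a stratum, $[0,1]$ splits into at most $n$ consecutive intervals, each containing its left endpoint, on each of which $\sigma$ stays in a single stratum. On such an interval $\hat\sigma$ stays in a single cell. Since $D$ is a closed union of cells, we see interval by interval that $\hat\sigma$ stays in $D$.

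On each interval, every $\xi\in\Xi$ satisfies the required inequality. This is immediate if the cell is a graph, or a band on which $\xi=0$ or $w=0$. On any other band,
$$\xi\big(z,\theta_{i,\tau}(z)\big)\sim\big((1-\tau)\,b_0(z)^{1/w}+\tau\,b_1(z)^{1/w}\big)^w .$$
For either sign of $w$, the right-hand side is increasing and homogeneous of degree one in $(b_0,b_1)$, so the inequality follows from those for $b_0$ and $b_1$. By lower semicontinuity of $\xi$, the inequality extends to the right endpoint of each interval. Multiplying at most $n$ constants proves the claim.

\medskip\noindent{\bf STEP III: Construction of $G$.}
Let $E\subset X$ be a cell over $S$. By induction on $n$, some $\Xi'$-deformation $F'$ absorbs $\overline S$ into itself, say with constants $c',N'$. Let $\hat F$ be its lift. We shall choose a small $\kappa>0$, then an integer $N\ge N'$ and a positive $\mu\le\min(\kappa,c'\kappa^{N'})$. For $q=(x,y)\in D$ write
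$$q'=(x',y'):=\hat F_{\kappa t}(q).$$
As (\ref{goal}) is trivial for $t=0$, suppose that $t>0$ and
\begin{equation}\label{zone}
d(q,E)\le\mu t^N,\qquad d(q,\pa E)\ge t/2 .
\end{equation}
Then $x'\in\overline S$. If $\kappa\le1/4$, a point $e\in\overline E$ nearest to $q$ satisfies $d(e,\pa E)\ge t/4$, so it lies in $E$. Moreover $|q'-e|\le C\kappa t$.

{\it Case 1: $E$ is a band $\{\theta_i<y<\theta_{i+1}\}$.} The two graphs bounding $E$ lie in $\pa E$. So the Lipschitz functions $y-\theta_i(x)$ and $\theta_{i+1}(x)-y$ are at least $t/4$ at $e$, and are positive at $q'$ if $\kappa$ is small. As $x'\in\overline S$, we get $q'\in\overline E\subset X$. Thus $G_t:=\hat F_{\kappa t}$ satisfies (\ref{goal}).

{\it Case 2: $E$ is the graph of $\theta_i|_S$.} Now $\pa E$ is the graph of $\theta_i$ over $\pa S$, so $d(\pi(e),\pa S)\gtrsim t$. For small $\kappa$ we get $d(x',\pa S)\gtrsim t$, and in particular $x'\in S$. By the {\L}ojasiewicz inequality on $\overline S$, there are $c_1>0$ and $M$ such that
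$$|\theta_j(x')-\theta_i(x')|\ge c_1t^M\qquad\text{for all $j$ with $\theta_j\ne\theta_i$ on $S$.}$$
On the other hand, $L_{x,\kappa t}$ maps $\theta_i(x)$ to $\theta_i(x')$, whence
\begin{equation}\label{height}
|y'-\theta_i(x')|\le C|y-\theta_i(x)|\le C_1d(q,E).
\end{equation}
Choose $N\ge M$ and $\mu\le c_1/(2C_1)$.

The vertical segment from $q'$ to $(x',\theta_i(x'))\in E$ is then a descending path, with a uniform constant. Indeed, if it is not a point, then apart from its endpoint it lies in the band containing $q'$. This band is adjacent to $E$ and contained in $D$. Consider (\ref{prepared}) on it. If $\theta_j=\theta_i$ on $S$, then $w\ge0$ because $\xi$ is bounded, so $|y-\theta_j|^w$ does not increase along the segment. If $\theta_j\ne\theta_i$ on $S$, then $|y-\theta_j|$ stays within a factor $2$ of $|\theta_i(x')-\theta_j(x')|$. At the endpoint we use lower semicontinuity.

We now move $q'$ along this segment by at most
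$$m(q,t):=\max\Big(0,\ \min\big(\mu t^N,\ d(q,\pa E)-t/2\big)-d(q,E)\Big).$$
That is, for all $(q,t)\in D\times[0,1]$ we set
$$G_t(q):=\big(x',\ \operatorname{median}\{y'-m,\ \theta_i(x'),\ y'+m\}\big).$$
This map is definable and Lipschitz. Where $m=0$ it equals $\hat F_{\kappa t}(q)$, and where $m>0$ we have $t>0$ and (\ref{zone}). So $G$ is a $\Xi$-deformation. If $d(q,\pa E)\ge t$ and $d(q,E)\le\mu t^N/(1+C_1)$, then $m\ge C_1d(q,E)$, and (\ref{height}) gives $G_t(q)\in\overline E$. This is (\ref{goal}).
\end{proof}

\section{Proof of the Poincar\'e Lemma via Regularization}\label{sec_poincare}

\subsection{The homotopy formula}
Let $F$, $c$ and $N$ be given by Theorem \ref{retraction}. Put
$$\beta:=1/N,\qquad h(t):=ct^N/2,\qquad U:=\{x:\ d(x,X)<h(1/2)\}.$$
We combine $F$ with De Rham's device of averaging over translations.

\begin{prop}\label{homotopy}
There are linear operators $K,P$ on $W^\bullet(X,\Sigma)$, and $\tilde K,\tilde P$ on $C^0$ forms on $\R^n$, all taking values in forms on $\R^n$, with the following properties.
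\begin{enumerate}
\item For all $m$, $\|K\omega\|_\beta+\|P\omega\|_m\le C_m\|\omega\|$ and $\|\tilde K\tom\|_\beta+\|\tilde P\tom\|_m\le C_m\|\tom\|_0$.
\item $\omega=P\omega+dK\omega+Kd\omega$ on every stratum, and $dP\omega=Pd\omega$ on $U$.
\item $\tom=\tilde P\tom+d\tilde K\tom+\tilde Kd\tom$ on $\R^n$ if $\tom$ is $C^1$.
\item If $\omega=\tom|_X$, then $K\omega=\tilde K\tom$ at every point of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $F$ sends the open set $\U:=\{(x,t):0<t<1,\ d(x,X)<ct^N\}$ into $X$. Extend $F^*\omega$ by zero from $\U$ to $\R^n\times(0,1)$, and write it as $A_t+dt\wedge B_t$, where $A_t$ and $B_t$ do not involve $dt$. Their coefficients are bounded by $C\|\omega\|$. Fix a smooth function $\varphi$ of integral $1$ supported in the open unit ball of $\R^n$, and $\rho\in C_c^\infty(-1,1)$ equal to $1$ near $[-1/2,1/2]$. Set
\begin{align*}
P\omega(x)&:=-\int_0^1\rho'(t)\int\varphi(z)\,A_t(x+h(t)z)\,dz\,dt,\\
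K\omega(x)&:=-\int_0^1\rho(t)\int\varphi(z)\,\big(B_t+h'(t)\,\iota_zA_t\big)(x+h(t)z)\,dz\,dt .
\end{align*}
Define $\tilde P\tom$ and $\tilde K\tom$ by the same formulas, using $F^*\tom$ on all of $\R^n\times(0,1)$. For $x\in X$ the formulas involve only points of $\U$, which gives (4).

The inner integrals are convolutions at scale $h(t)$, so their derivatives of order $j$ in $x$ are at most $C_jt^{-jN}\|\omega\|$. This gives the bound for $P\omega$, which involves only $t\ge1/2$. It also gives $|K\omega|\lesssim\|\omega\|$ and, since $N\ge2$,
$$|K\omega(x)-K\omega(x')|\lesssim\|\omega\|\int_0^1\min\big(1,\ |x-x'|\,t^{-N}\big)\,dt\lesssim\|\omega\|\,|x-x'|^{1/N}.$$
The same applies to $\tilde K$ and $\tilde P$, and (1) is proved.

Let $S\in\Sigma$. For $|z|<1$ define a definable Lipschitz map $G_z:S\times(-1,1)\to X$ by
$$G_z(x,t):=x\ \text{ for }t\le0,\qquad G_z(x,t):=F_t(x+h(t)z)\ \text{ for }t\ge0 .$$
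Write $G_z^*\omega=a_t+dt\wedge b_t$ and $G_z^*d\omega=\bar a_t+dt\wedge\bar b_t$. By Corollary \ref{pullback}, $\bar a_t=d_xa_t$ and $\bar b_t=\pa_ta_t-d_xb_t$ in the sense of distributions. Testing the second identity against $\rho(t)$ gives, on $S$,
$$\int_{-1}^1\rho\,\bar b_t\,dt=-\int_{-1}^1\rho'a_t\,dt-d\int_{-1}^1\rho\,b_t\,dt .$$
For $t<0$ we have $a_t=\omega_S$ and $b_t=\bar b_t=0$. Therefore
\begin{equation}\label{fixedz}
\omega_S=-\int_0^1\rho'a_t\,dt-d\int_0^1\rho\,b_t\,dt-\int_0^1\rho\,\bar b_t\,dt .
\end{equation}
For $t>0$ the map $(x,t,z)\mapsto(x+h(t)z,t)$ is a submersion into $\U$, so preimages of null sets are null. Hence the chain rule applies at almost every $(x,t,z)$. It shows that $a_t$ and $b_t$ are the restrictions to $S$ of $A_t(x+h(t)z)$ and $(B_t+h'(t)\iota_zA_t)(x+h(t)z)$, and similarly for $d\omega$. Integrating (\ref{fixedz}) against $\varphi(z)\,dz$ yields the first formula of (2).

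The expression defining $G_z$ also maps $U\times(1/2,1)$ into $X$. The identity $\bar a_t=d_xa_t$ on this set gives $dP\omega=Pd\omega$ on $U$. Finally, (3) is proved in the same way as (2), with $\R^n$ in place of both $S$ and $X$.
\end{proof}

\subsection{Restrictions of $C^r$ forms}
To pass beyond the exponent $\beta$ we correct $\tilde K\tom$ by an exact form.

\begin{prop}\label{gain}
There is a linear operator $T$ on $C^0$ forms on $\R^n$ such that
$$\|T\tom\|_s\le C\|\tom\|_r\qquad\text{for }0\le r\le1,\ \ 0<s<r+\beta,$$
where for $r=1$ the form may be merely Lipschitz. If $\omega=\tom|_X\in W^\bullet(X,\Sigma)$, then $T\tom$ and $K\omega$ have the same exterior derivative on every stratum.
\end{prop}

\begin{proof}
Let $Qu:=d^*(\Phi*u)$, where $\Phi$ is the fundamental solution of the Laplacian $dd^*+d^*d$ on $\R^n$. For compactly supported $u$ we have $u=dQu+Qdu$. By the Schauder estimates, $Q$ maps $C^\beta$ forms supported in a fixed compact set continuously to $C^{1+\beta}_{\rm loc}$. Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $X$, and put
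$$u:=\chi\tilde K\tom,\qquad T\tom:=\chi\,(u-dQu)=\chi\,Qdu .$$
Since $Qu$ is $C^1$, the form $dQu$ is closed on every stratum. The last assertion thus follows from Proposition \ref{homotopy}(4).

The first expression for $T$ gives $\|T\tom\|_\beta\lesssim\|\tom\|_0$. If $\tom$ is $C^1$, Proposition \ref{homotopy}(3) gives
$$du=d\chi\wedge\tilde K\tom+\chi\,(\tom-\tilde P\tom-\tilde Kd\tom),$$
so $\|du\|_\beta\lesssim\|\tom\|_1$. The second expression for $T$ then gives $\|T\tom\|_{1+\beta}\lesssim\|\tom\|_1$.

Let now $\tom$ have $C^r$ norm at most $1$ (Lipschitz norm if $r=1$), and let $0<\eps\le1$. Mollifying at scale $\eps$, write $\tom=\omega_0+\omega_1$ with $\|\omega_0\|_0\lesssim\eps^r$ and $\|\omega_1\|_1\lesssim\eps^{r-1}$. The two bounds above show that, for $|v|=\eps$,
$$|T\tom(x+v)-2T\tom(x)+T\tom(x-v)|\lesssim\eps^r\eps^\beta+\eps^{r-1}\eps^{1+\beta}=2\eps^{r+\beta}.$$
So $T\tom$ is bounded in the Zygmund space of order $r+\beta<2$, which embeds in $C^s$ for $s<r+\beta$.
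\end{proof}

\subsection{Regularization on the strata}
As in \cite{SV}, we smooth a primitive one stratum at a time by subtracting exact forms. Here this has to be done linearly and with control of the ambient H\"older norm.

\begin{prop}\label{regul}
Let $\Sigma$ be a smooth stratification of a definable subset of $\R^n$, and let $0<s'<s$ be non-integers. There is a bounded linear operator $R$ from $C^s$ forms to $C^{1+s'}$ forms on $\R^n$, lowering the degree by one, such that for every $\gamma$ and every $S\in\Sigma$ the form $(\gamma-dR\gamma)|_S$ is smooth on each open subset of $S$ on which $d(\gamma|_S)$ is smooth.
\end{prop}

\begin{proof}
Fix $S\in\Sigma$, and let $Z$ be the union of the other strata of dimension at most $\dim S$. Then $S\cap\overline Z=\emptyset$. It suffices to construct an operator $R_S$ which has the required property on $S$ and satisfies $dR_S\gamma=0$ on $Z$. Indeed, subtracting $dR_S\gamma$ does not change the derivative on any stratum. So we may treat the strata successively, by increasing dimension, using a decreasing sequence of non-integer exponents between $s$ and $s'$.

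Let $\mathcal G$ be a properly supported parametrix of the Hodge Laplacian of $S$, and $Q_S:=d^*\mathcal G$. This is a pseudodifferential operator of order $-1$. It is therefore pseudolocal and continuous from $C^s_{\rm loc}$ to $C^{1+s}_{\rm loc}$ \cite[Ch.~13, \S8]{T}. Since $d$ commutes with the Laplacian, $dQ_S+Q_Sd$ differs from the identity by a smoothing operator.

Choose a locally finite smooth partition of unity $(\phi_i)_{i\ge1}$ on $S$ and a locally finite family of compact neighborhoods $L_i\subset S$ of the supports. Choose them so that each $L_i$ lies in a chart $O_i$ of $\R^n$ which misses $Z$ and in which $S$ is a coordinate subspace. Let $\pi_i:O_i\to S\cap O_i$ be the coordinate projection, and let $\chi_i\in C_c^\infty(O_i)$ equal $1$ on $L_i$. Let $J_i$ be mollification in $S\cap O_i$ at a scale $\eps_i$ so small that
$$\zeta_i:=(1-J_i)\big(\phi_i\,Q_S(\gamma|_S)\big)$$
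is supported in $L_i$. The norm of $1-J_i$ from $C^{1+s}$ to $C^{1+s'}$ tends to $0$ with $\eps_i$. So we may choose $\eps_i$, independently of $\gamma$, such that $\|\chi_i\pi_i^*\zeta_i\|_{1+s'}\le2^{-i}\|\gamma\|_s$. Put
$$R_S\gamma:=\sum_i\chi_i\,\pi_i^*\zeta_i .$$
The series converges in $C^{1+s'}$, and each term vanishes near $Z$, so $dR_S\gamma=0$ on $Z$. On $S$ the sum is locally finite and differs from $Q_S(\gamma|_S)$ by a smooth form. Hence $(\gamma-dR_S\gamma)|_S$ differs by a smooth form from $Q_Sd(\gamma|_S)$, which is smooth wherever $d(\gamma|_S)$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
Let $\omega\in W^k(X,\Sigma)$ be closed. By Proposition \ref{homotopy}, $P\omega$ has the stated properties, and $\omega=(P\omega)|_X$ if $k=0$. Let $k\ge1$. In case (1) of Theorem \ref{holder} put $\gamma_0:=K\omega$ and $r:=0$. In case (2) put $\gamma_0:=T\tom$. By Propositions \ref{homotopy} and \ref{gain},
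$$d(\gamma_0|_X)=\omega-(P\omega)|_X,$$
and $\gamma_0$ satisfies the required estimate in $C^s$ for every $s<r+\beta$. If $\Sigma$ is not smooth, take $\gamma:=\gamma_0$. If it is smooth, choose non-integers $s',s$ with $r+\alpha<s'<s<r+\beta$ and take $\gamma:=\gamma_0-dR\gamma_0$. This form has the same derivative as $\gamma_0$ on the strata and satisfies the estimate in $C^{r+\alpha}$. By Proposition \ref{regul}, it is smooth on the strata whenever $\omega$ is.
\end{proof}

\end{document}
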